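\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Approximability of Social Welfare in Connected Cake Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the division of a cake among $n$ players, each of whom must receive a single interval. For egalitarian welfare, we determine the best polynomial-time approximation ratio up to a constant factor, assuming the Exponential Time Hypothesis: we give a deterministic $O(\sqrt{n/\log n})$-approximation, and show that the hypothesis excludes $o(\sqrt{n/\log n})$. Assuming only $\mathrm{P}\neq\mathrm{NP}$, no $n^{1/2-\epsilon}$-approximation exists. The previous bounds were a ratio linear in $n$ and hardness for ratios below $2$. For utilitarian welfare, where the best known ratio was $2+o(1)$, we give a randomized algorithm whose ratio is a constant strictly smaller than $2$.
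\end{abstract}

\section{Introduction}

Suppose that an observatory has one telescope and that several research groups ask for time on it. Each group needs one uninterrupted session, and each values the hours differently, depending on when its targets are visible. Which schedule does the most for the worst-off group, or for the groups in total? How close to such a schedule can an efficient algorithm get?

These are questions about \emph{cake cutting with connected pieces}. The two objectives are the \emph{egalitarian} welfare, which is the smallest utility of a player, and the \emph{utilitarian} welfare, which is the sum of the utilities. Aumann, Dombb and Hassidim~\cite{ADH13} gave an $(8+o(1))$-approximation for utilitarian welfare, and proved that egalitarian welfare is NP-hard to approximate within any factor below $2$. The egalitarian ratios they could achieve were linear in the number of players $n$, and their first open problem was to do better.

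\paragraph{Results.}
We show that the approximability of egalitarian welfare is $\Theta(\sqrt{n/\log n})$ under the Exponential Time Hypothesis (ETH). For every $k\leq n^{1/30}$ we give a deterministic $O(\sqrt{n/k})$-approximation that runs in time $2^{O(k)}\poly(n)$ and needs only oracle access to the valuations (Theorem~\ref{thm:egal}). For $k=\lceil\log n\rceil$ the time is polynomial.

On the negative side, we raise the NP-hardness factor from $2$ to $n^{1/2-\epsilon}$. Under ETH, no polynomial-time algorithm has ratio $o(\sqrt{n/\log n})$, and the factor $2^{O(k)}$ above cannot be replaced by $2^{o(k)}$ (Theorem~\ref{thm:hard}). These bounds hold even when no two players value the same part of the cake.

Finally, we give a randomized $(2-10^{-5})$-approximation for utilitarian welfare (Theorem~\ref{thm:util}). The gain over $2$ is small and we have no matching lower bound, but it shows that $2$ is not the threshold for this problem.

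\paragraph{Related Work.}
Arunachaleswaran, Barman, Kumar and Rathi~\cite{ABKR19} improved the utilitarian ratio of~\cite{ADH13} to $2+o(1)$ by a reduction to weighted job interval selection~\cite{BGNS01}, and proved APX-hardness. They also asked whether egalitarian welfare admits any nontrivial approximation. Kawase, Roy and Sanpui~\cite{KRS24} studied indivisible items on a path. They proved the egalitarian factor-$2$ hardness for sparse binary valuations, and gave an $a$-approximation when each player values at most $a$ items. Bandopadhyay et al.~\cite{BDD26} study exact and parameterized algorithms for both objectives on graphs. Bei et al.~\cite{BCH12} proved an $\Omega(\sqrt n)$ hardness factor for a different problem, namely utilitarian welfare subject to proportionality with unnormalized valuations.

Several of our tools come from elsewhere. The egalitarian algorithm rounds a linear program of Sherali--Adams type~\cite{SA90} by conditional sampling. Lifted programs were used in this way for max-min allocation of unordered items in~\cite{BCG09,CCK09}. Using a greedy solution to partition the line before solving a linear program is an idea of Chuzhoy, Ostrovsky and Rabani~\cite{COR06}, who beat the factor $2$ for \emph{unweighted} interval selection. Our repair procedure is a form of Moser--Tardos resampling~\cite{MT10}, derandomized along the lines of~\cite{CGH13}. In the utilitarian algorithm, the prices are related to the local-ratio method~\cite{BBF01}, and the split of welfare into revenue and profit is standard for posted prices (see e.g.~\cite{FGL15}). Giving participants a second chance in order to beat a factor of $2$ appears in~\cite{PPSW21}.

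\section{Model and Definitions}

\paragraph{Valuations and Divisions.}
We use the model of~\cite{ADH13}. The cake is $[0,1)$, and each player $i\in[n]$ has a non-atomic probability measure $v_i$ on it. A \emph{division} gives the players pairwise disjoint intervals. We allow cake to be left over, since leftovers can be attached to neighboring pieces. The egalitarian optimum, denoted $\OPT$, is at least $1/n$, and a division giving every player $1/n$ can be found efficiently~\cite{DS61}.

All intervals of the cake have the form $[a,a')$. An interval \emph{hits} another if it contains the other's left endpoint. Whenever two intervals intersect, one of them hits the other.

\paragraph{Input Models.}
Our algorithms may ask a player for the value of an interval, or for the leftmost point at which an interval with a given start reaches a given value. Our hardness results hold for explicitly given \emph{piecewise-uniform} valuations, whose densities are step functions with a single nonzero value. In the \emph{discrete variant}, the cake is a sequence of indivisible items with additive nonnegative values, and each player receives consecutive items.

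\paragraph{The Exponential Time Hypothesis.}
We use the following consequence of ETH~\cite{IPZ01}. There is a constant $\delta_0>0$ such that no algorithm decides $3$-colorability of graphs $(V,E)$ in time $O(2^{\delta_0(|V|+|E|)})$.

\section{Approximation Algorithms}

Sections~\ref{sec:disc}--\ref{sec:egal} treat egalitarian welfare, and Section~\ref{sec:util} treats utilitarian welfare.

In the egalitarian algorithm, each player draws an interval from a linear program and asks for a random part of it, worth about a $1/\alpha$ fraction. She is obstructed with probability at most $1/\alpha$. In that case she draws again, \emph{conditioned on the interval that obstructed her}, and is obstructed a second time with probability $O(1/\alpha)$. So everyone can be served when $\alpha$ is a suitable multiple of $\sqrt n$. When $\alpha$ is of order $\sqrt{n/k}$, we expect $O(k)$ players to be left without a piece, and we spend time $2^{O(k)}\poly(n)$ dealing with them.

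Fix an integer $1\leq k\leq n^{1/30}$ and set
\[
R=\lceil n/k\rceil,\qquad \beta=\big\lceil 8(n/k)^{1/4}\big\rceil,\qquad \alpha=\beta^2 .
\]
Then
\begin{equation}\label{eq:param}
n/\alpha^2\leq k/4096\qquad\text{and}\qquad k^7/\beta\leq n^{-1/120}.
\end{equation}
We assume that $n$ exceeds a sufficiently large absolute constant. For smaller $n$ it suffices to give each player $1/n$.

\subsection{Discretizing the Cake}\label{sec:disc}

Let $b\geq 1/(4n)$ be a power of $1/2$, and let $q_i(z)$ be the leftmost point $q$ with $v_i([0,q))=z$. The \emph{options} of player $i$ are the intervals $[q_i(rb),q_i((r+1)b))$ for integers $0\leq r<1/b$. We denote their set by $\mathcal O_i$, and regard options of different players as different objects. Using the owner's valuation, we cut every option into $2\beta$ \emph{blocks} of equal value, and every block into $\beta$ \emph{cells} of equal value. A cell is thus worth $b/(2\alpha)$ to its owner. Our goal is to give every player one of her cells.

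\paragraph{Shelters and Zones.}
We greedily select some blocks, called \emph{shelters}, and at the same time partition the cake into intervals, called \emph{zones}. Open a zone at the right end of the cake, and scan all the blocks in non-increasing order of left endpoint. A block of player $i$ becomes a shelter if it is disjoint from all previous shelters, $i$ has fewer than three shelters, and $i$ has no shelter in the current zone. When the current zone gets its $R$-th shelter, close it at the left endpoint of that shelter and open a new zone.

The shelters are pairwise disjoint, and each lies inside one zone. There are at most $3n$ shelters, and hence at most $3k+1$ zones. A player is \emph{protected} if she has three shelters. These then lie in three different zones.

\begin{lemma}\label{lem:shelter}
Let $i$ be an unprotected player with no shelter in the zone $Z$. Then every block $Q\subseteq Z$ of $i$ hits a shelter.
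\end{lemma}

\begin{proof}
Suppose that $Q$ is disjoint from all the shelters chosen before it is scanned. At that time the zones to the right of $Z$ have been closed. The zone $Z$ has not, since otherwise its last shelter would have the same left endpoint as $Q$. So $Z$ is the current zone and $Q$ becomes a shelter, a contradiction. Hence $Q$ intersects a previously chosen shelter, and by the scanning order it contains the left endpoint of that shelter.
\end{proof}

At most $3k\leq\beta$ blocks of an option cross a zone boundary. In each option we fix $\beta$ blocks that do not, and call their $\alpha$ cells \emph{usable}.

\paragraph{The Linear Program.}
Suppose that each zone has been labeled \emph{covered} or \emph{uncovered}; the algorithm will try all labelings. An option is \emph{allowed} if it contains every covered zone that it meets, and contains no uncovered zone. Our program has a variable $y(S)\geq0$ for every set $S$ of at most three options. It requires that $y(\emptyset)=1$, that $y(\{I\})=0$ for every option $I$ that is not allowed, and that whenever $|S|\leq2$,
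\begin{align}
\sum_{I\in\mathcal O_i}y(S\cup\{I\})&=y(S)&&\text{for every player }i,\label{eq:assign}\\
\sum_{I\ni t}y(S\cup\{I\})&\leq y(S)&&\text{for every point }t.\label{eq:pack}
\end{align}
It is enough to impose~\eqref{eq:pack} at left endpoints of options, so the program has polynomial size. The sums include the terms with $I\in S$. Therefore~\eqref{eq:pack} forces $y$ to vanish on every set that contains two intersecting options.

\begin{lemma}\label{lem:feasible}
If $b\leq\OPT/2$, then the program is feasible for some labeling of the zones.
\end{lemma}

\begin{proof}
An interval worth at least $2b$ to player $i$ contains an option of $i$. So there are pairwise disjoint options $I_1^*,\dots,I_n^*$, one for each player. Label a zone covered exactly when it is contained in one of them. Every $I_i^*$ is then allowed. Set $y(S)=1$ if $S\subseteq\{I_1^*,\dots,I_n^*\}$, and $y(S)=0$ otherwise.
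\end{proof}

\subsection{Rounding the Linear Program}

Fix a feasible solution $y$. We make all the random choices in advance.

An \emph{attempt} is a sequence $w$ of one, two or three distinct players. For every attempt we draw an option $I(w)$ of its \emph{last} player, treating shorter attempts first. If $S$ is the set of options drawn for the proper prefixes of $w$, then $I(w)=I$ with probability $y(S\cup\{I\})/y(S)$. We also draw a uniformly random usable cell $C(w)$ of $I(w)$, and denote its left endpoint by $\ell(w)$. Each draw uses fresh randomness. For example, $C(j,i)$ is the cell to which $i$ will move if $C(j)$ obstructs her. Note that $C(w)$ is disjoint from the cells of all the proper prefixes of $w$.

In addition, we draw in each shelter one of its $\beta$ cells uniformly at random, and call it the \emph{spare cell} of the shelter. The \emph{sample} of player $j$ consists of her spare cells and the outcomes of all the attempts whose \emph{first} player is $j$. The $n$ samples are independent.

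Most of our probability estimates come from the next lemma. Let $F$ be a set of attempts that is closed under taking nonempty prefixes. Let $w$ be a member of $F$ or the empty sequence $\emptyset$, and let $t$ be a point. An attempt $(w,j_1,\dots,j_g)$ is a \emph{chain of length $g$ from $w$ to $t$} if $(w,j_1)\notin F$ and
\[
\ell(j_{r+1})\in C(w,j_1,\dots,j_r)\ \text{ for }1\leq r<g,\qquad t\in C(w,j_1,\dots,j_g).
\]

\begin{lemma}\label{lem:chain}
Conditioned on the outcomes of the attempts in $F$, the expected number of chains of length $g$ from $w$ to $t$ is at most $\alpha^{-g}$.
\end{lemma}

\begin{proof}
The samples remain independent under the conditioning. For any particular sequence, the points $\ell(j_2),\dots,\ell(j_g)$ come from samples other than the one that contains the chain. The expectation therefore does not change if we replace the points $(\ell(j))_{j\in[n]}$ in the definition by an independent copy $(t_j)_{j\in[n]}$ with the same conditional distribution. Fix this copy, and let $S$ be the set of options of $w$ and its prefixes.

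A point lies in at most one of the $\alpha$ usable cells of an option. So the expectation is at most
\[
\alpha^{-g}\sum y(S\cup\{I_1,\dots,I_g\})/y(S),
\]
where the sum is over options such that $t\in I_g$ and, for $r<g$, the option $I_r$ contains the point $t_j$ of the owner $j$ of $I_{r+1}$. Apply~\eqref{eq:pack} to the sum over $I_1$, then to the sum over $I_2$, and so on. This bounds the whole sum by $1$.
\end{proof}

\paragraph{Witnesses.}
A \emph{witness} for player $i$ is an event of one of the following two types. Each witness has two distinguished attempts, called its \emph{blockers}.
\begin{itemize}
\item \textbf{Type A:} $\ell(l)\in C(j)$ and $\ell(i)\in C(j,l)$, for distinct players $i,j,l$. The blockers are $(j)$ and $(j,l)$. The \emph{escape cell} is $C(j,l,i)$.

\item \textbf{Type B:} $\ell(i)\in C(j)$ and $\ell(j,i)\in C(w)$, where $w=(l)$ or $w=(j,l)$, for distinct players $i,j,l$. The blockers are $(j)$ and $w$. If $i$ is protected, take her leftmost shelter whose zone contains neither $C(j)$ nor $C(w)$. Its spare cell is the \emph{escape cell}. If $i$ is unprotected there is no escape cell, and we call the witness a \emph{bad event}.
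\end{itemize}
An escape cell is always disjoint from the cells of both blockers. By Lemma~\ref{lem:chain} with $F=\{(i)\}$, the expected number of type A witnesses for $i$ that occur is at most $\alpha^{-2}$. For type B, we apply the lemma with $F=\{(i)\}$ and then with $F=\{(i),(j),(j,i)\}$, and obtain the bound $\alpha^{-1}\cdot2\alpha^{-1}=2\alpha^{-2}$.

\paragraph{The Two Rounds.}
In the first round we scan the cells $C(i)$ in order of left endpoint. Player $i$ keeps $C(i)$, and is called a \emph{keeper}, unless $C(i)$ is hit by the cell of an earlier keeper $j$. In that case she is a \emph{mover}: she abandons $C(i)$ and takes $C(j,i)$. The keepers' cells are pairwise disjoint.

Suppose that after this round the cell of $i$ is hit by the cell of another player. If $i$ is a keeper, the other cell is some $C(j,l)$. Here $j\neq i$, since $C(j,l)$ is disjoint from $C(j)$, and so we get a type A witness for $i$. If $i$ is a mover holding $C(j,i)$, we get a type B witness for $i$, unless the other cell is some $C(j',l)$ with $j'\neq j$.

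In the second round, every player who obtains in this way a witness with an escape cell moves to the escape cell of one such witness. We call these players \emph{late}. Note that the cells of both blockers of such a witness were held by players at the end of the first round.

\begin{lemma}\label{lem:rare}
There is an explicit polynomial-size family of \emph{rare} events such that:
\begin{enumerate}
\item If no bad event and no rare event occurs, the final cells are pairwise disjoint.
\item Each rare event is determined by $O(1)$ draws, taken from the samples of at most six players.
\item The probabilities of the rare events sum to $O(k/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no bad event occurs, and that the final cell of a player $h\neq i$ contains the left endpoint $t$ of the final cell of $i$. In each case below we deduce a short list of conditions, each saying that a certain left endpoint lies in a certain cell. The rare events are these lists, one for every choice of the players and shelters named in them. Items (1) and (2) then hold by construction. We show that each case has total probability $O(n\alpha^{-2}\beta^{-1})$, which gives item (3) by~\eqref{eq:param}. We use throughout that $t$ lies in at most one shelter, and that the spare cells are independent of each other and of the attempts.

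\emph{Case 1: $i$ is late.} The expected number of witnesses that occur is at most $3n\alpha^{-2}$. Fix the witness of $i$. Let $F=\{(i),(l),(j),(j,l),(j,l,i)\}$ for type A, and $F=\{(i),(j),(j,i),w\}$ for type B. Condition on these attempts and on the spare cells of $i$, which determines $t$.

Every attempt in $F$ is a blocker, or ends in $i$, or is the abandoned attempt $(l)$. So none of them supplies the final cell of $h$. If that cell comes from an attempt, then this attempt is a chain to $t$ from its longest prefix in $F\cup\{\emptyset\}$. By Lemma~\ref{lem:chain}, the expected number of such chains is $O(1/\alpha)$. Otherwise $t$ lies in a spare cell of a player other than $i$, which has probability at most $1/\beta$.

\emph{Case 2: $i$ is a keeper and is not late.} Then $h$ is late. For each of the $n$ choices of $i$, condition on $F=\{(i)\}$, which determines $t=\ell(i)$. The attempt $(i)$ is not a blocker for $h$, since its cell meets the escape cell of $h$.
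\begin{itemize}
\item If the witness of $h$ has type A, her escape cell comes from a chain of length $3$ from $\emptyset$ to $t$. This contributes at most $\alpha^{-3}$.
\item If it has type B, then $h$ is the owner of the shelter containing $t$, and the spare cell of that shelter contains $t$ with probability at most $1/\beta$. Add $(h)$ to $F$. The first blocker $(j)$ is a chain of length $1$ from $\emptyset$ to $\ell(h)$. Now add $(j)$ and $(j,h)$ to $F$. The second blocker is a chain of length $1$ from $\emptyset$ or $(j)$ to $\ell(j,h)$. This contributes at most $2\alpha^{-2}\beta^{-1}$.
\end{itemize}

\emph{Case 3: $i$ is a mover and is not late.} Say that she holds $C(j,i)$. The probabilities of the events $\ell(i)\in C(j)$, summed over all $i\neq j$, are at most $n/\alpha$. Condition on $F=\{(i),(j),(j,i)\}$, which determines $t=\ell(j,i)$.
\begin{itemize}
\item Suppose that $h$ is not late. Since $i$ did not move again and no bad event occurs, $h$ holds a cell $C(j',h)$ with $j'\neq j$. Also $j'\neq i$, as $j'$ is a keeper. So $(j',h)$ is a chain of length $2$ from $\emptyset$ to $t$. This contributes at most $\alpha^{-2}$.
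\item Suppose that $h$ is late and holds a cell $C(j',l,h)$. This cell meets $C(j,i)$, so $(j',l)\neq(j,i)$. Hence $(j',l,h)$ is a chain of length at least $2$ from $\emptyset$, $(i)$ or $(j)$ to $t$. This contributes $O(\alpha^{-2})$.
\item Suppose that $h$ is late with a witness of type B. As in Case 2, the point $t$ determines $h$ and we gain a factor $1/\beta$. Since $h$ is a mover, $h\neq j$. Neither of her blockers is $(j,i)$, whose cell meets her escape cell, or $(i)$, which was abandoned. Add $(h)$ and $(j,h)$ to $F$. If her first blocker is not $(j)$, it is a chain of length $1$ from $\emptyset$ to $\ell(h)$. If it is $(j)$, her second blocker is a chain of length $1$ from $\emptyset$ or $(j)$ to $\ell(j,h)$. This contributes at most $3\alpha^{-1}\beta^{-1}$.\qedhere
\end{itemize}
\end{proof}

The bad events are too likely for a union bound, as their probabilities may sum to $\Theta(k)$. The purpose of the zones is to ensure that no single sample affects much of this sum. We say that a bad event \emph{involves} the players whose samples determine it: these are $i,j,l$ if $w=(l)$, and $i,j$ if $w=(j,l)$. The \emph{weight} of a player is the sum of the probabilities of the bad events that involve her.

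\begin{lemma}\label{lem:weight}
Every player has weight at most $1/128$, and the weights sum to at most $k/512$.
\end{lemma}

\begin{proof}
The weights sum to at most $3\cdot2n\alpha^{-2}\leq k/512$. For the first claim, define the measure
\[
\mu(X)=\sum_{i\text{ unprotected}}\Pr[\ell(i)\in X].
\]
Consider a zone $Z$. The players with a shelter in $Z$ contribute at most $R$ to $\mu(Z)$. If any other unprotected player $i$ has $\ell(i)\in Z$, then the block containing $C(i)$ lies in $Z$, and so it hits a shelter by Lemma~\ref{lem:shelter}. By~\eqref{eq:pack}, a fixed point lies in an expected number of at most $1/\beta$ of the blocks drawn in this way. Hence $\mu(Z)\leq R+3n/\beta$. If $Z$ is covered, then every allowed option that meets $Z$ contains $Z$, and~\eqref{eq:pack} gives the better bound $\mu(Z)\leq1$.

An allowed option $J$ contains no uncovered zone, so it meets at most two of them. For large $n$ we get
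\[
\mu(J)\leq2(R+3n/\beta)+3k+1\leq3R .
\]
Consequently $\E[\mu(C(r))]\leq3R/\alpha$ for every player $r$.

We now consider the three roles that $r$ can have in a bad event. The events with $i=r$ contribute at most $2\alpha^{-2}$. By Lemma~\ref{lem:chain}, those with $j=r$ contribute at most $\E[\mu(C(r))]\cdot2/\alpha\leq6R\alpha^{-2}$. For the events with $w=(r)$, we use that $\sum_{J\ni t}y(\{J,I\})\leq y(\{I\})$. This implies, for every point $t$ and interval $X$, that
\[
\sum_{j\neq i}\Pr\big[t\in C(j),\ \ell(j,i)\in X\big]\leq\alpha^{-1}\Pr[\ell(i)\in X].
\]
Condition on the values $t$ of $\ell(i)$ and $X$ of $C(r)$, which are independent of the samples of the players $j\notin\{i,r\}$. Summing over unprotected $i$, these events contribute at most $\E[\mu(C(r))]/\alpha\leq3R\alpha^{-2}$. In total, the weight of $r$ is at most $11R\alpha^{-2}\leq22/4096<1/128$.
\end{proof}

\subsection{Approximating the Egalitarian Welfare}\label{sec:egal}

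It remains to find samples that avoid all the bad and rare events. We split the players into $k$ groups (some possibly empty), each of total weight at most $1/64$. By Lemma~\ref{lem:weight}, this can be done by filling one group at a time until its weight reaches $1/128$. We then prepare a table with $k$ independent copies of every player's sample. Algorithm~\ref{alg:repair} searches this table, with all the players of a group using copies of the same index.

\begin{algorithm}
\DontPrintSemicolon
\KwData{A table with $k$ copies of the sample of each player.}
\Begin{
let every group be unchecked and use its first copy\;
\While{some group is unchecked}{
  $U\longleftarrow$ the first unchecked group\;
  \eIf{no bad event involving $U$ occurs in the current copies}{
    \emph{check:} mark $U$ as checked\;
  }{
    \emph{repair:} pick such an event, and fail if this is the $k$-th repair\;
    advance each group involved in the event to its next copy, and mark it unchecked\;
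  }
}
\Return{the current copies}
}
\caption{Repair Procedure}\label{alg:repair}
\end{algorithm}

\begin{lemma}\label{lem:find}
Samples in which no bad event and no rare event occurs can be found deterministically in time $2^{O(k)}\poly(n)$.
\end{lemma}

\begin{proof}
If Algorithm~\ref{alg:repair} does not fail, then no bad event occurs in its output. Indeed, given a bad event, consider a group involved in it that was advanced last (any of its groups, if none was advanced). This group was checked afterwards, when all the groups of the event already had their final copies.

A \emph{run} is a formal sequence of checks and repairs that ends with its $k$-th repair, where each repair names a bad event involving the first group that is unchecked at that step. A run is \emph{consistent} with the table if each named event occurs in the copies that are current at its step. If the algorithm fails, some run is consistent.

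A repair unchecks at most three groups, so a run has at most $4k$ checks. There are thus at most $2^{5k}$ patterns of checks and repairs. The repairs of a run refer to disjoint entries of the table, so their events are independent. At each repair, the probabilities of the events that may be named sum to at most $1/64$. The expected number of consistent runs is therefore at most $2^{5k}64^{-k}\leq1/2$.

A rare event can be evaluated on at most $k^6$ choices of copies. By Lemma~\ref{lem:rare} and~\eqref{eq:param}, the expected number of occurrences of rare events, over all these choices, is $O(k^7/\beta)<1/2$. Let $N$ be the number of these occurrences plus the number of consistent runs. Then $\E[N]<1$, and on any table with $N=0$ the algorithm returns the required samples.

We construct such a table by the method of conditional expectations, fixing the draws one at a time, with prefixes before their extensions. There are polynomially many draws, each with polynomially many outcomes. A bad or rare event depends on $O(1)$ draws, so its conditional probability can be computed in polynomial time.

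The entries of the table remain independent under the conditioning. The conditional expected number of consistent runs is therefore a sum, over runs, of products of such probabilities. This is a sum over paths in an acyclic graph, whose states record the current copy of each group, the set of unchecked groups, and the number of repairs so far. The groups advance at most $3k$ times in total, so there are $2^{O(k)}$ states. Dynamic programming computes the sum in time $2^{O(k)}\poly(n)$.
\end{proof}

\begin{theorem}\label{thm:egal}
For every integer $1\leq k\leq n^{1/30}$, a division whose egalitarian welfare is within a factor $O(\sqrt{n/k})$ of the optimum can be found deterministically in time $2^{O(k)}\poly(n)$.
\end{theorem}

\begin{proof}
Solve the linear program for every power $b\geq1/(4n)$ of $1/2$ and for each of the at most $2^{3k+1}$ labelings of the corresponding zones. Take a feasible solution with the largest $b$. Since $\OPT\geq1/n$, Lemma~\ref{lem:feasible} gives $b>\OPT/4$. Find samples as in Lemma~\ref{lem:find}, and perform the two rounds. By Lemma~\ref{lem:rare} the final cells are disjoint. Each is worth $b/(2\alpha)>\OPT/(8\alpha)$ to its holder, and $\alpha=O(\sqrt{n/k})$.
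\end{proof}

Taking $k=\lceil\log_2n\rceil$ for large $n$, we obtain:

\begin{corollary}\label{cor:egal}
Egalitarian welfare has a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation.
\end{corollary}

\subsection{Approximating the Utilitarian Welfare}\label{sec:util}

By Lemma~1 of~\cite{ADH13}, the cake can be cut in time $O(n^2/\epsilon)$ into $O(n/\epsilon)$ indivisible items, at an additive loss of at most $(n-1)\epsilon$ in the utilitarian optimum. This optimum is at least $1$. Taking $\epsilon=10^{-6}/n$, we may work in the discrete variant and lose only a factor of $1-10^{-6}$.

A \emph{bid} $e$ consists of a player and a nonempty interval $I_e$ of items. We write $v_e$ for the valuation of this player and $a_e$ for the first item of $I_e$. Order the bids by $a_e$, breaking ties arbitrarily, and write $f\prec e$ if $f$ is earlier than $e$. Let $x\geq0$ maximize $\sum_ex_ev_e(I_e)$ subject to the following constraints. The bids of each player have total mass at most $1$, and so do the bids containing each item. In addition, for all bids $e\preceq e'$ of the same player $i$,
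\begin{equation}\label{eq:clique}
\sum_{f\prec e:\ a_{e'}\in I_f}x_f\ +\sum_{g\text{ of }i:\ e\preceq g\preceq e'}x_g\ \leq\ 1 .
\end{equation}
Any two bids in~\eqref{eq:clique} share an item or a player. So the value $\LP$ of this program is at least the optimum.

\paragraph{Prices.}
Going from the last bid to the first, define the \emph{profit} of $e$ from a set $T$ of items, and the \emph{surplus} of $e$, by
\[
\phi_e(T)=v_e(T)-\sum_{f\succ e:\ a_f\in T}x_fs_f,\qquad
s_e=\max\{\phi_e(T):T\text{ is a prefix of }I_e\}.
\]
Prefixes may be empty, so $s_e\geq0$. Let $d_e=s_e-\phi_e(I_e)\geq0$. For $t\geq a_e$, let $\sigma_e(t)$ be the mass of the bids $f\prec e$ that contain $t$. It is non-increasing in $t$. Substituting $v_e(I_e)=s_e-d_e+\sum_{f\succ e:\,a_f\in I_e}x_fs_f$ and exchanging the order of summation, we get
\begin{equation}\label{eq:lp}
\LP=2S-\Delta,\qquad\text{where}\quad S=\sum_ex_es_e,\quad
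\Delta=\sum_ex_e\big(d_e+s_e(1-\sigma_e(a_e))\big)\geq0 .
\end{equation}

Let $\theta=1/50$. The \emph{head} of $e$ is the prefix $K_e=\{t\in I_e:\sigma_e(t)>1-\theta\}$. For every item $t$,
\begin{equation}\label{eq:head}
\sum_{e:\ t\in K_e}x_e\leq\theta,
\end{equation}
because the earliest bid in this sum is preceded by bids of mass more than $1-\theta$ that contain $t$. Let $h_e\in[0,s_e]$ be the largest profit of $e$ from a prefix of $K_e$, and let $G=\sum_ex_e(s_e-h_e)$.

\paragraph{Three Roundings.}
In each rounding, every player makes at most one \emph{claim}, which consists of one of her bids $e$ and a prefix of $I_e$. Every item goes to the earliest claim that contains it. A claim thus receives a suffix $T_e$ of the claimed prefix, and so the result is a division. By the definition of profit, its welfare equals
\begin{equation}\label{eq:account}
\sum_{\text{claims }e}\phi_e(T_e)\ +\ \sum_fx_fs_f\cdot\one[a_f\text{ lies in a claim earlier than }f].
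\end{equation}
We call the second sum the \emph{revenue}.

Lay out the bids of each player $i$ consecutively in $[0,1)$, in the order $\prec$, as segments of lengths $x_e$. The player draws $U_i$ uniformly from $[0,1)$, independently of the others. Her \emph{first} and \emph{second} bids are those whose segments contain $U_i$ and $(U_i+\frac12)\bmod1$, if they exist. The roundings are as follows.
\begin{enumerate}
\item Each player claims a most profitable prefix of her first bid.
\item Each player claims the whole of her first bid.
\item Each player is independently \emph{ordinary} or \emph{cautious}, with probability $\frac12$ each. An ordinary player claims the whole of her first bid. A cautious player has a \emph{candidate} for each of her two bids, namely a most profitable prefix of its head. The candidate for $e$ is \emph{clean} if $a_e$ lies in no earlier ordinary claim and in no earlier candidate of another player. She claims her most profitable clean candidate, if she has one.
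\end{enumerate}

\begin{lemma}\label{lem:three}
The expected welfares $W_1,W_2,W_3$ of the three roundings satisfy
\[
W_1\geq S,\qquad W_2\geq S+0.00039\,G-\Delta,\qquad
W_3\geq S+\tfrac12\big(0.0465\,S-1.1065\,G-\Delta\big).
\]
\end{lemma}

\begin{proof}
We use two simple facts. First, if $P$ is a prefix of $I_e$, then
\begin{equation}\label{eq:suffix}
\phi_e(I_e\setminus P)=s_e-d_e-\phi_e(P)\geq-d_e .
\end{equation}
Second, suppose that the players independently pick at most one bid each, with $f$ picked with probability $\lambda x_f$. Let $A$ and $B$ be sets of bids with $\lambda x(B)<1$. Then
\begin{equation}\label{eq:indep}
\begin{aligned}
\Pr[\text{no bid of $B$ is picked}]&\geq1-\lambda x(B),\\
\Pr[\text{some bid of $A$ is picked}\mid\text{no bid of $B$ is picked}]&\geq1-\exp(-\lambda x(A\setminus B)).
\end{aligned}
\end{equation}
The second line holds because the conditioning keeps the players independent and can only raise the probabilities of the bids outside $B$.

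Say that an item is \emph{free for $e$} if it lies in no claim earlier than $e$. If $a_e$ is free for $e$, then so are all later items. In the first two roundings, conditioning on $e$ being a first bid can only raise the probability that an item is free for $e$.

\emph{First rounding.} Every suffix of a most profitable prefix has nonnegative profit, and the profit of $e$ is $s_e$ if $a_e$ is free for $e$. So the profit of $e$ and the term of $e$ in the revenue together have expectation at least $x_es_e$. This gives $W_1\geq S$.

\emph{Second rounding.} Let $p_e(t)$ be the probability that $t$ is free for $e$. If $K_e=I_e$, then $h_e=s_e$, and the terms below with the factor $s_e-h_e$ vanish. Otherwise let $\tau_e$ be the first item of $I_e\setminus K_e$. By~\eqref{eq:suffix}, a claim $e$ has profit at least
\[
-d_e+h_e\cdot\one[a_e\text{ is free for }e]+(s_e-h_e)\cdot\one[\tau_e\text{ is free for }e].
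\]
Adding the expected revenue $\sum_ex_es_e(1-p_e(a_e))$, we get
\[
W_2\geq S-\sum_ex_ed_e+\sum_ex_e(s_e-h_e)\big(p_e(\tau_e)-p_e(a_e)\big).
\]
Since $\sigma_e(\tau_e)\leq1-\theta$, it follows from~\eqref{eq:indep} that
\[
p_e(\tau_e)-p_e(a_e)\geq\theta\big(1-\exp(\sigma_e(\tau_e)-\sigma_e(a_e))\big)
\geq\theta(1-\exp(-\theta))-(1-\sigma_e(a_e)).
\]
As $\theta(1-\exp(-\theta))>0.00039$, the bound on $W_2$ follows.

\emph{Third rounding.} Let $Z_e$ indicate that $a_e$ lies in no \emph{ordinary} claim earlier than $e$, and let $\pi_e=\E[Z_e]\geq\frac12$. The expected revenue is at least $\sum_ex_es_e(1-\pi_e)$. A bid $f$ yields a candidate with probability at most $x_f$, so by~\eqref{eq:head} a given item lies in a candidate with probability at most $\theta$. By~\eqref{eq:suffix}, the ordinary players therefore have expected profit at least
\[
\tfrac12\sum_ex_e\big(s_e(\pi_e-\theta)-d_e\big).
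\]

Now condition on player $i$ being cautious, with first bid $e$ and second bid $e'$. For the analysis, compute $Z_e$ and $Z_{e'}$ after replacing the choices of $i$ by a fresh independent draw. This can only decrease them, and it gives them their unconditional joint distribution. Let $Y=h_eZ_e$ and $Y'=h_{e'}Z_{e'}$, where a missing bid gives $0$. A claimed clean candidate is received in full. So the expected profit of $i$ is at least
\[
\E[\max(Y,Y')]-\theta(h_e+h_{e'})\ \geq\ \E[Y]+\E\big[Y'\cdot\one[Y=0]\big]-\theta(h_e+h_{e'}).
\]

We claim that $\Pr[Y=0\mid Z_{e'}=1]\geq\kappa$, where $\kappa=0.213$. This is trivial if $e$ is missing or $h_e=0$. Otherwise $K_e\neq\emptyset$, so the set $A$ of bids that precede $e$ and contain $a_e$ has mass more than $1-\theta$. Let $B$ be the corresponding set for $e'$. The bids of $i$ that lie between $e$ and $e'$, inclusive, have mass at least $\frac12$. Hence~\eqref{eq:clique} gives $x(A\cap B)\leq\frac12$, and so $x(A\setminus B)\geq0.48$. By~\eqref{eq:indep} with $\lambda=\frac12$, the probability is at least $1-\exp(-0.24)>\kappa$, as claimed.

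The cautious players thus have expected profit at least $\frac12\sum_ex_eh_e((1+\kappa)\pi_e-2\theta)$. Adding the three contributions to~\eqref{eq:account}, and using $h_e\leq s_e$ and $\frac12\leq\pi_e\leq1$, we get
\begin{align*}
W_3&\geq S+\tfrac12\sum_ex_e\big(\kappa\pi_eh_e-\pi_e(s_e-h_e)-3\theta s_e-d_e\big)\\
&\geq S+\tfrac12\big((\tfrac\kappa2-3\theta)S-(1+\tfrac\kappa2)G-\Delta\big).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:util}
There is a randomized polynomial-time algorithm whose expected utilitarian welfare is within a factor $2-10^{-5}$ of the optimum. This holds both for a divisible cake and in the discrete variant.
\end{theorem}

\begin{proof}
Perform the three roundings and return the best result. If $G\geq0.04\,S$, then Lemma~\ref{lem:three} and~\eqref{eq:lp} give $W_1+W_2\geq\LP+1.56\cdot10^{-5}S$. Otherwise they give $2W_3\geq\LP+0.002\,S$. Since $S\geq\LP/2$, in both cases the expected welfare is at least $(1+7.8\cdot10^{-6})\LP/2$. This yields the stated ratio, also after the loss of a factor $1-10^{-6}$ in the discretization.
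\end{proof}

\section{Hardness}

We now show that Corollary~\ref{cor:egal} is tight under ETH, by a reduction from $3$-colorability. A player who represents a vertex chooses its color by taking a stretch of cake. In an approximate solution she may take only a small part of that stretch. We therefore enforce each edge constraint separately for every \emph{pair} of small parts, and this is the source of the square root.

\begin{theorem}\label{thm:hard}
The following hold for egalitarian welfare, both for a divisible cake and in the discrete variant.
\begin{enumerate}
\item For every fixed $\epsilon\in(0,\frac12)$, it is NP-hard to approximate the optimum within $n^{1/2-\epsilon}$.
\item Under ETH, no polynomial-time algorithm has approximation ratio $o(\sqrt{n/\log n})$.
\item Under ETH, no algorithm that is given $k\leq n^{1/30}$ achieves ratio $O(\sqrt{n/k})$ in time $2^{o(k)}$ times a polynomial in the input size.
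\end{enumerate}
All three statements remain true for explicit piecewise-uniform valuations with pairwise disjoint supports.
\end{theorem}

\begin{proof}
Let $(V,E)$ be a graph with $E\neq\emptyset$, and let $m=|V|+|E|$. Let $q$ be an odd positive integer, and let $L=3q+1$. The cake is a sequence of items of equal length. Each item is valued by exactly one player, for whom it is worth $1/L$, spread uniformly. There are two types of players.
\begin{itemize}
\item \textbf{Vertex Players:} Each $v\in V$ has a player and a separate section of the cake. The section contains $L$ items valued by this player, called \emph{posts}. The $3q$ stretches between consecutive posts are called \emph{slots}. We label them $(v,c,p)$, for $c\in[3]$ and $p\in[q]$, in lexicographic order.

\item \textbf{Edge Players:} There is a player for every edge $uv\in E$, color $c\in[3]$ and pair $(p,p')\in[q]^2$. She values one run of $L/2$ consecutive items in the slot $(u,c,p)$, and another such run in the slot $(v,c,p')$.
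\end{itemize}
Each slot consists of the runs assigned to it, in any order. Every player values the whole cake at $1$. The number of players is $n=|V|+3|E|q^2$, so
\[
q^2\leq n\leq3mq^2 ,
\]
and the instance can be built in time $\poly(n)$.

Suppose that the graph has a proper $3$-coloring $\chi$. Give each vertex player $v$ the stretch from the post preceding the slot $(v,\chi(v),1)$ to the post following the slot $(v,\chi(v),q)$. It contains $q+1$ posts. Since $\chi$ is proper, each edge player has a run outside all these stretches, and we give it to her. As $L/2\geq q+1$, the egalitarian welfare is at least $(q+1)/L$. No item is cut.

Conversely, suppose that some division gives every player more than $1/L$. The piece of each vertex player $v$ meets two of her posts, and so it contains a whole slot $(v,\chi(v),p_v)$. Suppose that an edge $uv$ has $\chi(u)=\chi(v)$. Then the player for this edge, this color and the pair $(p_u,p_v)$ receives nothing of value, a contradiction. Hence $\chi$ is a proper $3$-coloring.

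It follows that a $q$-approximation on this instance decides whether the graph is $3$-colorable. It remains to choose $q$.

For item (1), let $q$ be the least odd integer with $q\geq(3m)^{1/(4\epsilon)}$. The reduction then takes polynomial time, and $n^{1/2-\epsilon}\leq\sqrt{3m}\,q^{1-2\epsilon}\leq q$.

For item (2), suppose that a polynomial-time algorithm has ratio $\eta(n)\sqrt{n/\log_2n}$, where $\eta(n)\to0$. Fix $\delta>0$, and let $q$ be the least odd integer with $q\geq2^{\delta m}$. Then $\log_2n\geq2\delta m$, so the ratio is at most $\eta(n)\,q\sqrt{3/(2\delta)}$. This is at most $q$ for large $m$. We can thus decide $3$-colorability in time $2^{O(\delta m)}\poly(m)$, where the implied constant does not depend on $\delta$. For small enough $\delta$ this contradicts ETH.

For item (3), suppose that the ratio is at most $c\sqrt{n/k}$. Let $k=\lceil3c^2m\rceil$, and let $q$ be the least odd integer with $q\geq k^{15}$. Then $k\leq n^{1/30}$ and the ratio is at most $q$. Since $n=\poly(m)$, the running time is $2^{o(m)}$, which again contradicts ETH.
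\end{proof}

\section{Open Problems}

The main remaining question is the approximability of utilitarian welfare. The problem is APX-hard~\cite{ABKR19}, and Theorem~\ref{thm:util} shows that randomized algorithms achieve a ratio below $2$, but the gap between these bounds is wide. Two questions about egalitarian welfare also remain.

\begin{itemize}
\item \emph{Indivisible Items:} Theorem~\ref{thm:hard} applies to the discrete variant, but our algorithm relies on cutting every option into many cells of equal value. Can a comparable ratio be achieved when a single item may carry most of a player's utility?

\item \emph{The Full Trade-off:} Theorem~\ref{thm:egal} gives ratio $O(\sqrt{n/k})$ in time $2^{O(k)}\poly(n)$ for $k\leq n^{1/30}$. The fixed-parameter algorithm of~\cite{ADH13} gives the same guarantee for $k=n$. Does it hold for every $k$ in between?
\end{itemize}

\end{document}
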